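# The exact range of Sonine formulas for Bessel functions of type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Dunkl–Bessel function of type $B_n$ with multiplicity $(k_1+h,k_2)$ is a positive mixture of those with multiplicity $(k_1,k_2)$. At a point with $r$ nonzero coordinates, this happens if and only if $h$ lies in the generalized Wallach set of rank $r$. This proves a conjecture of Rösler and Voit, with explicit measures. We also settle the problem for complex measures. In contrast, the full intertwiner between the two multiplicities is never positive for $h\neq0$, and positivity of relative intertwiners fails in type A as well. These two results disprove two further conjectures of the same authors.

## 1. Introduction

Let $n\ge2$ and $\theta>0$. On the root system $B_n$, let $k=(k_1,\theta)$ be the multiplicity with value $k_1$ on the short roots and $\theta$ on the long roots. Put
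$$k'=(k_1+h,\theta),\qquad \mu=k_1+(n-1)\theta+\tfrac12,\qquad \mathbf 1=(1,\dots,1).$$
Let $J^B_k$ be the Bessel function, $V_k$ Dunkl's intertwining operator, and $V_{k',k}=V_{k'}V_k^{-1}$. A *Sonine measure at* $x\in\mathbb R^n$ is a bounded complex Borel measure $m$ on $\mathbb R^n$ such that
$$J^B_{k'}(x,i\xi)=\int J^B_k(u,i\xi)\,dm(u)\qquad\text{for all }\xi\in\mathbb R^n .$$
The generalized Wallach set of rank $r\ge1$ is
$$\mathcal W_r=\{0,\theta,\dots,(r-1)\theta\}\cup\big((r-1)\theta,\infty\big).$$

### Previously known results

The main theorem of Rösler and Voit [RV1, Cor. 3.7] is a necessary condition. If $\operatorname{Re}k_1\ge0$, $\operatorname{Re}(k_1+h)>0$, and a Sonine measure at $\mathbf 1$ exists, then
$$\operatorname{Re}h>(n-1)\theta\qquad\text{or}\qquad h\in\{0,\theta,\dots,(n-1)\theta\}-\mathbb Z_{\ge0}. \tag{1.1}$$
Hence (1.1) is necessary for the positivity of $V_{k',k}$. For $\operatorname{Re}h>(n-1)\theta$ they give a Sonine measure at $\mathbf 1$.

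In [RV2] they proved that, for $k_1\ge0$, positive Sonine measures exist at every $x$ in two cases:

* $h\in\theta\,\mathbb Z_{\ge0}$;
* $h>(n-1)\theta$ and $\theta\in\{\frac12,1,2\}$, where analysis on matrix cones is available.

These papers contain three conjectures which, to my knowledge, have remained open.

1. Positive Sonine measures exist at every $x$ for all $\theta>0$ and $h>(n-1)\theta$ [RV2, §4].
2. $V_{k',k}$ is positive for $h\in\{0,\theta,\dots,(n-1)\theta\}$ [RV1, Remark 3.6].
3. In type $A_{n-1}$, $V_{\theta',\theta}$ is positive whenever $\theta'>\theta>0$ [RV1, Introduction].

### New results

**Theorem A.** *Let $k_1\ge0$ and $k_1+h\ge0$, and let $x\in\mathbb R^n$ have exactly $r\ge1$ nonzero coordinates. A positive Sonine measure at $x$ exists if and only if $h\in\mathcal W_r$. In particular, positive Sonine measures exist at every $x$ if and only if $h\in\mathcal W_n$.*

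This proves Conjecture 1. The measures are explicit images of products of Dirichlet distributions (Proposition 4.1).

**Theorem B.** *Let $\operatorname{Re}k_1\ge0$ and $\operatorname{Re}(k_1+h)>0$. The following are equivalent:*

* *(i) a Sonine measure exists at $\mathbf 1$;*
* *(ii) a Sonine measure exists at every $x\in\mathbb R^n$;*
* *(iii) $\operatorname{Re}h>(n-1)\theta$ or $h\in\{0,\theta,\dots,(n-1)\theta\}$.*

Thus the integer shifts in (1.1) can be deleted, and the condition then becomes sufficient. The proofs of the trigonometric results [RV1, Theorems 4.2 and 4.4] proceed by producing a Sonine measure at $\mathbf 1$. So the set $\Sigma(k_3)$ in those theorems can also be replaced by $\mathcal W_n$, with $\theta=k_3$.

**Theorem C.** *Let $k_1\ge0$ and $k_1+h\ge0$. Then $V_{k',k}$ is positive on polynomials if and only if $h=0$. Indeed, for $p(x)=x_1^2(x_1-1)^2$,*
$$(V_{k',k}\,p)(1,t,0,\dots,0)=\frac{\mu h}{(\mu+h)(\mu+h+1)}\Big(1-\frac{\theta t^2}{\mu+h-\theta}\Big). \tag{1.2}$$

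**Theorem D.** *Consider $A_{n-1}\subset\mathbb R^n$ with multiplicities $\theta,\theta'>0$. If $V_{\theta',\theta}$ is positive, then $\theta'\in\mathcal W_n$. In particular, it is not positive when $n\ge3$ and $\theta<\theta'<2\theta$.*

Theorems C and D disprove Conjectures 2 and 3. We do not claim a converse to Theorem D.

The main new step is a recursion from $(n,h)$ to $(n-1,h-\theta)$ by rank-one perturbations (Section 3). It is modelled on the Bartlett decomposition of a Wishart matrix. An analogous parameter shift occurs in the branching rule for Rains's interpolation kernel [Ra]. The change of variables we use is the Dixon–Anderson one, applied to rank-one perturbations by Forrester and Rains [FR].

## 2. Tools

In Sections 2–4, statements that do not mention $B_n$ allow $n=1$. For $a\in\mathbb R^n$ put
$$\operatorname{tr}a=\sum_i a_i,\qquad \Delta(a)=\prod_i a_i,\qquad D(a)=\prod_{i<j}|a_i-a_j|,\qquad a'=(a_1,\dots,a_{n-1}).$$
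Expressions such as $a^2$, $\sqrt a$, $1/a$, $a+s$ and $a\ge0$ are meant componentwise. Let $\mathcal K_n=\{a: a_1>\dots>a_n>0\}$.

### Jack polynomials

Let $C_\lambda$ be the Jack polynomials of index $1/\theta$, normalized by $\sum_{|\lambda|=l}C_\lambda(a)=(\operatorname{tr}a)^l$. Put
$$\Omega_\lambda(a)=\frac{C_\lambda(a)}{C_\lambda(\mathbf 1)},\qquad (s)_\lambda=\prod_i\big(s-(i-1)\theta\big)_{\lambda_i},$$
where $\mathbf 1$ has as many entries as $a$. We use the following standard facts ([M, VI.10], [KS], [F, Ch. 12–13]).

* The $C_\lambda$ have nonnegative coefficients. They form a basis of the symmetric polynomials that is triangular, in dominance order, with respect to the monomial basis.
* $C_{(1^j)}$ is a positive multiple of the elementary symmetric polynomial $e_j$, and $\Delta C_\lambda$ is a multiple of $C_{\lambda+\mathbf 1}$.
* $C_\lambda(a',0)$ equals $C_\lambda(a')$ if $\lambda_n=0$, and vanishes otherwise.
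* For $\max|z_i|<1$,
$$\Delta(1-z)^{-s}=\sum_\lambda (s)_\lambda\frac{C_\lambda(z)}{|\lambda|!}. \tag{2.1}$$

Since $(s)_{(1^j)}=s(s-\theta)\cdots(s-(j-1)\theta)$, we have for real $s$
$$s\in\mathcal W_n\iff (s)_{(1^j)}\ge0\ \text{ for }j=1,\dots,n. \tag{2.2}$$

### Bessel functions

The Bessel functions of types $A_{n-1}$ and $B_n$ are given by the locally uniformly convergent series ([RV1, Prop. 3.1], [RV2, §2])
$$F_n(a,z)=\sum_\lambda\frac{C_\lambda(a)\Omega_\lambda(z)}{|\lambda|!},\qquad J^B_k(x,z)=\sum_\lambda\frac{C_\lambda(x^2)\,\Omega_\lambda(z^2/4)}{(\mu)_\lambda\,|\lambda|!}. \tag{2.3}$$
Clearly $F_n(a,z)=F_n(z,a)$. By Rösler's positivity theorem [R1], $F_n(a,\cdot)$ is the Laplace transform of a probability measure on the convex hull of $S_na$. Hence
$$F_n(a,z+s)=e^{s\operatorname{tr}a}F_n(a,z),\qquad\qquad 0<F_n(a,-z)\le e^{-(\min_i z_i)\operatorname{tr}a}\quad(a\ge0). \tag{2.4}$$
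Also, for $a\ge0$, $F_n(a,-z)$ is nonincreasing in each $z_i$.

### Two integral formulas

For $\sigma>(n-1)\theta$ define a measure on $\mathcal K_n$ by
$$R^n_\sigma(da)=\frac{\Delta(a)^{\sigma-(n-1)\theta-1}D(a)^{2\theta}}{\Gamma_n(\sigma)}\,da,\qquad \Gamma_n(\sigma)=\prod_{j=1}^n\frac{\Gamma(j\theta)}{\Gamma(\theta)}\,\Gamma\big(\sigma-(j-1)\theta\big).$$
The following identity was conjectured by Macdonald and treated by Baker and Forrester. A complete proof is given by Brennecken and Rösler [BR, §3]. For $z\in(0,\infty)^n$,
$$\int F_n(a,-z)\,C_\lambda(a)\,R^n_\sigma(da)=(\sigma)_\lambda\,C_\lambda(1/z)\,\Delta(z)^{-\sigma}. \tag{2.5}$$

For $n\ge2$ and $a\in\mathcal K_n$, let
$$\Lambda(a,dc)=\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,\frac{D(c)}{D(a)^{2\theta-1}}\prod_{i=1}^n\prod_{j=1}^{n-1}|a_i-c_j|^{\theta-1}\,dc$$
on the set $a_1>c_1>a_2>\dots>c_{n-1}>a_n$. Okounkov and Olshanski [OO, §6] proved that
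$$\int\Omega_\lambda(c)\,\Lambda(a,dc)=\Omega_\lambda(a)\qquad(\lambda_n=0). \tag{2.6}$$

We need two consequences of (2.6), for $z\in\mathcal K_n$. Termwise integration of (2.3) gives
$$F_n\big((b',0),-z\big)=\int F_{n-1}(b',-w)\,\Lambda(z,dw). \tag{2.7}$$
Next, substituting $a=1/z$ and $c=1/w$ (with coordinates in reverse order) turns $\Lambda(a,dc)$ into $\Delta(z)^{(n-1)\theta}\Delta(w)^{-n\theta}\Lambda(z,dw)$. Therefore
$$\int\Omega_\lambda(1/w)\,\Delta(w)^{-n\theta}\,\Lambda(z,dw)=\Delta(z)^{-(n-1)\theta}\,\Omega_\lambda(1/z)\qquad(\lambda_n=0). \tag{2.8}$$

### Two lemmas on moments

**Lemma 2.1.** *Let $f,g:\mathcal K_n\to[0,\infty]$ be measurable, with $g(a)\le Ke^{-\varepsilon\operatorname{tr}a}$ for some $K,\varepsilon>0$. If $\int fC_\lambda\,dR^n_\sigma=\int gC_\lambda\,dR^n_\sigma$ for all $\lambda$, then $f=g$ almost everywhere.*

*Proof.* The $S_n$-symmetrizations of $fR^n_\sigma$ and $gR^n_\sigma$ are positive measures on $\mathbb R^n$ with the same moments. The second has a finite exponential moment, so it is determined by its moments. ∎

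**Lemma 2.2.** *Let $\operatorname{Re}k_1\ge0$, $\operatorname{Re}(k_1+h)\ge0$ and $y=x^2$. A Sonine measure at $x$ exists if and only if there is a compactly supported complex measure $\nu$ on $[0,\infty)^n$ with*
$$\int C_\lambda\,d\nu=\frac{(\mu)_\lambda}{(\mu+h)_\lambda}\,C_\lambda(y)\qquad\text{for all }\lambda. \tag{M}$$
*The same equivalence holds with both measures positive.*

*Proof.* If $\nu$ satisfies (M), then its image under $\eta\mapsto\sqrt\eta$ is a Sonine measure, by (2.3).

Conversely, let $m$ be a Sonine measure. By averaging, we may assume that it is invariant under the Weyl group $W$. Let $E_k$ be the Dunkl kernel. Both $m$ and the compactly supported distribution $f\mapsto|W|^{-1}\sum_{w}(V_{k',k}f)(wx)$ take the value $J^B_{k'}(x,i\xi)$ on $E_k(\cdot,i\xi)$. They therefore coincide, by injectivity of the Dunkl transform [RV1, Cor. 2.4].

So $m$ has compact support, and we may integrate (2.3) term by term. Comparing coefficients shows that the image of $m$ under $u\mapsto u^2$ satisfies (M). ∎

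## 3. A rank-one recursion

For $d\in\mathbb R^n$ and $u\in(0,\infty)^n$, let $\Phi(d,u)$ be the vector of eigenvalues, in decreasing order, of the real symmetric matrix
$$\operatorname{diag}(d)+\sqrt u\,\sqrt u^{\,T}.$$
For $h>0$ define a positive measure on $(0,\infty)^n$ by
$$\pi^n_h(du)=\frac{u_n^{h-1}}{\Gamma(h)}\prod_{j=1}^{n-1}\frac{u_j^{\theta-1}}{\Gamma(\theta)}\,du .$$

**Lemma 3.1.** *Let $n\ge2$, $h>0$, $z\in\mathcal K_n$ and $c_1\ge\dots\ge c_{n-1}\ge0$. Then*
$$\int F_n\big(\Phi((c,0),u),-z\big)\,\pi^n_h(du)=\Delta(z)^{-h}\int\Delta(w)^{h-\theta}F_{n-1}(c,-w)\,\Lambda(z,dw).$$

*Proof.* Fix $z$, and call the left side $f(c)$ and the right side $g(c)$. The vector $\Phi((c,0),u)$ is nonnegative, with trace $\operatorname{tr}c+\operatorname{tr}u$. By (2.4) and dominated convergence, $f$ and $g$ are positive, continuous and $O(e^{-z_n\operatorname{tr}c})$. Put $\sigma=h+(n-1)\theta$. By Lemma 2.1, it suffices to show that $f$ and $g$ have the same integrals against $\Omega_\lambda\,dR^{n-1}_\sigma$ for all $\lambda$ with at most $n-1$ parts.

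*Step 1: change of variables.* Let $c\in\mathcal K_{n-1}$, $d=(c,0)$ and $a=\Phi(d,u)$. The characteristic polynomial of the perturbed matrix satisfies
$$\frac{\prod_i(X-a_i)}{\prod_j(X-d_j)}=1-\sum_j\frac{u_j}{X-d_j},\qquad\text{so}\qquad u_j=-\frac{\prod_i(d_j-a_i)}{\prod_{l\ne j}(d_j-d_l)}.$$
Thus $u\mapsto a$ is a bijection from $(0,\infty)^n$ onto $\{a_1>c_1>a_2>\dots>c_{n-1}>a_n>0\}$. Since $\partial u_j/\partial a_i=u_j/(a_i-d_j)$, the Jacobian is a Cauchy determinant. We obtain
$$u_n=\frac{\Delta(a)}{\Delta(c)},\qquad \prod_{j<n}u_j=\frac{\prod_{i,j}|a_i-c_j|}{D(c)^2\Delta(c)},\qquad \Big|\det\frac{\partial u}{\partial a}\Big|=\frac{D(a)}{D(d)}=\frac{D(a)}{D(c)\Delta(c)}.$$
The image of $\pi^n_h$ is therefore
$$Q(c,da)=\frac{D(a)\,\Delta(a)^{h-1}\prod_{i,j}|a_i-c_j|^{\theta-1}}{\Gamma(h)\,\Gamma(\theta)^{n-1}\,D(c)^{2\theta-1}\,\Delta(c)^{h+\theta-1}}\,da .$$
We have $\Gamma_n(\sigma)=\Gamma_{n-1}(\sigma)\Gamma(h)\Gamma(n\theta)/\Gamma(\theta)$, so comparing densities gives
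$$R^{n-1}_\sigma(dc)\,Q(c,da)=R^n_\sigma(da)\,\Lambda(a,dc). \tag{3.1}$$

*Step 2: moments.* All integrands below are nonnegative, so Tonelli's theorem applies. By (3.1), (2.6) and (2.5),
$$\int f\,\Omega_\lambda\,dR^{n-1}_\sigma=\int F_n(a,-z)\,\Omega_\lambda(a)\,R^n_\sigma(da)=(\sigma)_\lambda\,\Omega_\lambda(1/z)\,\Delta(z)^{-\sigma}.$$
For $g$, use (2.5) in $n-1$ variables, the equality $h-\theta-\sigma=-n\theta$, and (2.8):
$$\int g\,\Omega_\lambda\,dR^{n-1}_\sigma=(\sigma)_\lambda\,\Delta(z)^{-h}\int\Omega_\lambda(1/w)\,\Delta(w)^{-n\theta}\Lambda(z,dw)=(\sigma)_\lambda\,\Omega_\lambda(1/z)\,\Delta(z)^{-\sigma}.$$
The two results agree. ∎

The Wallach sets satisfy $\mathcal W_1=[0,\infty)$ and $\mathcal W_n=\{0\}\cup(\theta+\mathcal W_{n-1})$. So for $h\in\mathcal W_n$ and $b_1\ge\dots\ge b_n$, we can define positive measures $\rho^h_b$ on $\mathbb R^n$ recursively:

* If $h=0$, then $\rho^0_b=\delta_b$.
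* If $h>0$, then $\rho^h_b$ is the image of $\rho^{h-\theta}_{b'}(dc)\otimes\pi^n_h(du)$ under $(c,u)\mapsto\Phi((c,b_n),u)$. For $n=1$, the variable $c$ and its measure are omitted.

Adding a positive semidefinite matrix does not decrease any eigenvalue. By induction, $\rho_b^h$ is therefore concentrated on decreasing vectors $a\ge b$.

**Theorem 3.2.** *For $h\in\mathcal W_n$, $b_1\ge\dots\ge b_n$ and $z\in\mathcal K_n$,*
$$\int F_n(a,-z)\,\rho^h_b(da)=\Delta(z)^{-h}F_n(b,-z). \tag{3.2}$$

*Proof.* The case $h=0$ is trivial. For $n=1$ we have $F_1(a,z)=e^{az}$, and (3.2) is Euler's gamma integral.

Let $n\ge2$ and $h>0$. Replacing $b$ by $b+s$ translates $\rho^h_b$ by $s\mathbf 1$, and so multiplies both sides of (3.2) by $e^{-s\operatorname{tr}z}$. We may thus assume $b_n=0$. Then $\rho^{h-\theta}_{b'}$ is concentrated on vectors $c\ge0$. Lemma 3.1, the induction hypothesis and (2.7) give
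$$\begin{aligned}\int F_n(a,-z)\,\rho^h_b(da)&=\Delta(z)^{-h}\int\Delta(w)^{h-\theta}\Big(\int F_{n-1}(c,-w)\,\rho^{h-\theta}_{b'}(dc)\Big)\Lambda(z,dw)\\&=\Delta(z)^{-h}\int F_{n-1}(b',-w)\,\Lambda(z,dw)\\&=\Delta(z)^{-h}F_n(b,-z).\qquad\blacksquare\end{aligned}$$

For $b=0$ this recovers Rösler's theorem that the Riesz distributions of type A with parameter in $\mathcal W_n$ are positive measures [R2]. Theorem 3.2 extends this to all their symmetrized Dunkl translates.

## 4. Proof of Theorem A

In Propositions 4.1 and 4.2, $\mu>(n-1)\theta$ is an arbitrary real parameter. It stays fixed in all recursions on $n$.

### The measures

For $h>0$, let
$$B^n_h(dt)=\frac{\Gamma(\mu+h)}{\Gamma(\mu-(n-1)\theta)}\,(1-\operatorname{tr}t)^{\mu-(n-1)\theta-1}\,\pi^n_h(dt)\qquad\text{on }\{t>0,\ \operatorname{tr}t<1\}.$$
This is the Dirichlet distribution with parameters $(\theta,\dots,\theta,h,\mu-(n-1)\theta)$. For $h\in\mathcal W_n$ and $0\le y_1\le\dots\le y_n$, define probability measures $\nu^h_y$ on $[0,y_n]^n$ recursively:

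* If $h=0$, then $\nu^0_y=\delta_y$.
* If $h>0$, take independent $\gamma\sim\nu^{h-\theta}_{y'}$ and $t\sim B^n_h$, omitting $\gamma$ when $n=1$. Then $\nu^h_y$ is the law of the increasingly ordered spectrum of
$$G^{1/2}\big(I-\sqrt t\,\sqrt t^{\,T}\big)G^{1/2},\qquad G=\operatorname{diag}(\gamma,y_n). \tag{4.1}$$

Unwinding the recursion, $\nu^h_y$ is the image of a product of at most $n$ Dirichlet distributions. The map is jointly continuous in $y$ and the Dirichlet variables. It depends on $\mu$ and $h$ only through the number of steps.

**Proposition 4.1.** *For $h\in\mathcal W_n$, the measure $\nu^h_y$ satisfies (M).*

*Proof.* By continuity we may assume $y_1>0$. Put $b=1/y$ and
$$\tilde\rho^{\,h}_b(da)=\frac{\Gamma_n(\mu+h)}{\Gamma_n(\mu)}\,\Delta(b)^\mu\,\Delta(a)^{-\mu-h}\,\rho^h_b(da).$$
Apply (2.5), then Theorem 3.2, then (2.5) again:
$$\begin{aligned}(\mu+h)_\lambda\int C_\lambda(1/a)\,\Delta(a)^{-\mu-h}\rho^h_b(da)&=\iint F_n(a,-z)\,C_\lambda(z)\,R^n_{\mu+h}(dz)\,\rho^h_b(da)\\&=\frac{\Gamma_n(\mu)}{\Gamma_n(\mu+h)}\int F_n(b,-z)\,C_\lambda(z)\,R^n_\mu(dz)\\&=\frac{\Gamma_n(\mu)}{\Gamma_n(\mu+h)}\,(\mu)_\lambda\,C_\lambda(y)\,\Delta(b)^{-\mu}.\end{aligned}$$
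So the image of $\tilde\rho^{\,h}_b$ under $a\mapsto1/a$ satisfies (M).

We show by induction on $n$ that this image is $\nu^h_y$. The case $h=0$ is clear. For $h>0$, in the definition of $\rho^h_b$ put $d=(c,b_n)$, $u_j=d_js_j$ and $t=s/(1+\operatorname{tr}s)$. Since $(I+\sqrt s\sqrt s^{\,T})^{-1}=I-\sqrt t\sqrt t^{\,T}$, the inverse of $\operatorname{diag}(d)+\sqrt u\sqrt u^{\,T}$ is the matrix (4.1) with $\gamma=1/c$. Moreover,
$$\Delta(a)=\frac{\Delta(c)\,b_n}{1-\operatorname{tr}t},\qquad \pi^n_h(du)=\Delta(c)^\theta\,b_n^h\,(1-\operatorname{tr}t)^{-h-(n-1)\theta-1}\,\pi^n_h(dt),$$
$$\frac{\Gamma_n(\mu+h)}{\Gamma_n(\mu)}=\frac{\Gamma_{n-1}(\mu+h-\theta)}{\Gamma_{n-1}(\mu)}\cdot\frac{\Gamma(\mu+h)}{\Gamma(\mu-(n-1)\theta)}.$$
Hence, in the variables $(c,t)$, the weighted measure defining $\tilde\rho^{\,h}_b$ is $\tilde\rho^{\,h-\theta}_{b'}(dc)\otimes B^n_h(dt)$. This is the recursion defining $\nu^h_y$. For $n=1$ the same computation applies with $c$ omitted. ∎

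### Necessity

**Proposition 4.2.** *Let $\mu+h>(n-1)\theta$ and $y\in(0,\infty)^n$. If a positive measure $\nu$ on $[0,\infty)^n$ satisfies (M), then $h\in\mathcal W_n$.*

*Proof.* Put $b=1/y$. Restrict $\nu$ to $(0,\infty)^n$, multiply by $\Delta(\eta)^{-\mu-h}$, and let $\rho$ be the image of this measure under $\eta\mapsto1/\eta$. For $z>0$ set
$$L(z)=\int F_n(a,-z)\,\rho(da)\in[0,\infty].$$
By Tonelli's theorem and (2.5),
$$\int\Delta^hL\,C_\lambda\,dR^n_{\mu+1}=\frac{\Gamma_n(\mu+h+1)}{\Gamma_n(\mu+1)}\,(\mu+h+1)_\lambda\int\Delta\,C_\lambda\,d\nu .$$
The last integral may be taken over all of $[0,\infty)^n$, because $\Delta$ vanishes on the boundary.

Apply (M) to $\lambda+\mathbf 1$ and use $\Gamma_n(s)(s)_{\lambda+\mathbf 1}=\Gamma_n(s+1)(s+1)_\lambda$. The right side becomes
$$\frac{\Gamma_n(\mu+h)}{\Gamma_n(\mu)}\,(\mu+1)_\lambda\,\Delta(y)\,C_\lambda(y)=K\int F_n(b,-z)\,C_\lambda(z)\,R^n_{\mu+1}(dz),$$
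where $K=\Delta(b)^\mu\,\Gamma_n(\mu+h)/\Gamma_n(\mu)>0$. By Lemma 2.1 and symmetry,
$$L(z)=K\,\Delta(z)^{-h}F_n(b,-z) \tag{4.2}$$
for almost all $z>0$. Since $L$ is nonincreasing in each variable, it is finite everywhere. It is then continuous by dominated convergence. So (4.2) holds for all $z>0$.

Now put $z=\varepsilon(1-\zeta)$ with $\varepsilon>0$ and $\zeta\in[0,1)^n$. By (2.3) and (2.4),
$$F_n(a,-z)=e^{-\varepsilon\operatorname{tr}a}\sum_\lambda\frac{\Omega_\lambda(\varepsilon a)\,C_\lambda(\zeta)}{|\lambda|!},$$
and all terms are nonnegative. Integrating against $\rho$ and using (4.2), we get
$$\Delta(1-\zeta)^{-h}F_n(\varepsilon b,\zeta)=\sum_\lambda A_\lambda(\varepsilon)\,C_\lambda(\zeta)\qquad\text{with all }A_\lambda(\varepsilon)\ge0 .$$
This must be the Taylor expansion of the left side, as one sees by restricting to rays through $\zeta=0$. Hence $A_\lambda(\varepsilon)$ is a polynomial in $\varepsilon$, and its constant term is $(h)_\lambda/|\lambda|!$ by (2.1). Letting $\varepsilon\to0$ gives $(h)_\lambda\ge0$ for all $\lambda$. By (2.2), $h\in\mathcal W_n$. ∎

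### Conclusion of the proof

Under the hypotheses of Theorem A, both $\mu$ and $\mu+h$ exceed $(n-1)\theta\ge(r-1)\theta$. Let $y=x^2$, and let $\hat y\in(0,\infty)^r$ list its nonzero entries in increasing order.

If $h\in\mathcal W_r$, then $\nu^h_{\hat y}$ solves (M) in $r$ variables. Appending $n-r$ zeros gives a positive solution for $y$ in $n$ variables. Lemma 2.2 then gives a positive Sonine measure at $x$.

Conversely, a positive Sonine measure at $x$ gives a positive solution $\nu$ of (M). If $r<n$, then $\int e_{r+1}\,d\nu=0$. So $\nu$-almost every $\eta$ has at most $r$ nonzero coordinates. Keeping the $r$ largest coordinates gives a positive solution for $\hat y$ in $r$ variables. Proposition 4.2 yields $h\in\mathcal W_r$.

The last assertion of Theorem A follows because $\mathcal W_n\subset\mathcal W_r$, and $\delta_0$ is a Sonine measure at $x=0$. ∎

## 5. Proof of Theorem B

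**(iii) ⇒ (ii).** We have $\operatorname{Re}\mu>(n-1)\theta$. If $\operatorname{Re}h>(n-1)\theta$, all Dirichlet parameters in the $n$-step construction of $\nu^h_y$ have positive real part. The construction then gives a compactly supported complex measure whose moments are holomorphic in $(\mu,h)$. So (M) extends from real parameters by analytic continuation.

If $h=j\theta$ with $0\le j\le n-1$, the same argument applies to the $j$-step construction, continuing in $\mu$ alone. In both cases Lemma 2.2 gives (ii).

**(ii) ⇒ (i)** is trivial.

**(i) ⇒ (iii).** By (1.1) we may assume $h=j\theta-l$, with integers $0\le j\le n-1$ and $l\ge0$. Lemma 2.2 gives a compactly supported complex measure $\nu$ with $\int\Omega_\lambda\,d\nu=(\mu)_\lambda/(\mu+h)_\lambda$. We may take $\nu$ to be $S_n$-invariant. We claim that
$$\int\Omega_\lambda(1-\eta)\,d\nu(\eta)=\frac{(h)_\lambda}{(\mu+h)_\lambda}. \tag{5.1}$$

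Expanding $\Omega_\lambda(1-\eta)$ in Jack polynomials turns (5.1) into an identity between rational functions of $(\mu,h)$. It is enough to check that identity for real $\mu,h>(n-1)\theta$. In this range, Kadell's integral ([Ka]; see [RV1, §3]) says that the probability density on $[0,1]^n$ proportional to
$$\Delta(\eta)^{\mu-(n-1)\theta-1}\,\Delta(1-\eta)^{h-(n-1)\theta-1}\,D(\eta)^{2\theta}$$
integrates $\Omega_\lambda$ to $(\mu)_\lambda/(\mu+h)_\lambda$. The substitution $\eta\mapsto1-\eta$ exchanges $\mu$ and $h$, which proves (5.1).

The product $(h)_\lambda$ contains the factor $(-l)_{\lambda_{j+1}}$. So (5.1) vanishes whenever $\lambda_{j+1}>l$.

Put $N=nl+1$ and let $f$ be any symmetric polynomial. In each monomial of $e_{j+1}^Nf$, any $n-j$ of the variables have total degree at least $N$. So $e_{j+1}^Nf$ is a combination of monomial symmetric polynomials indexed by partitions with
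$$\lambda_{j+1}+\dots+\lambda_n\ge N .$$
This condition is preserved on moving down in dominance order. By triangularity, $e_{j+1}^Nf$ is also a combination of $\Omega_\lambda$ satisfying it. Each such $\lambda$ has $\lambda_{j+1}>l$, so
$$\int e_{j+1}(1-\eta)^N f(1-\eta)\,d\nu(\eta)=0 .$$

By symmetry and the Weierstrass theorem, the measure $e_{j+1}(1-\eta)^N\nu$ is zero. Thus $|\nu|$ is concentrated on the zero set of $e_{j+1}(1-\eta)$. Now (5.1) with $\lambda=(1^{j+1})$ gives $h(h-\theta)\cdots(h-j\theta)=0$, which implies (iii). ∎

## 6. Proof of Theorem C

Write $V=V_{k',k}$ and $\mu'=\mu+h$. The Dunkl operators for $k$ are
$$T_i=\partial_i+k_1\frac{1-\sigma_i}{x_i}+\theta\sum_{j\ne i}\Big(\frac{1-\sigma_{ij}}{x_i-x_j}+\frac{1-\tau_{ij}}{x_i+x_j}\Big).$$
Here $\sigma_i$ changes the sign of $x_i$, $\sigma_{ij}$ exchanges $x_i$ and $x_j$, and $\tau_{ij}$ sends $(x_i,x_j)$ to $(-x_j,-x_i)$. The operators for $k'$ are $T'_i=T_i+h(1-\sigma_i)/x_i$. In particular, $T'_if=T_if$ whenever $f$ is even in $x_i$.

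We have $V1=1$ and $T'_iV=VT_i$. The operator $V$ preserves homogeneous degree, and the joint kernel of the $T'_i$ consists of the constants. So, for $f$ homogeneous of positive degree and a scalar $c$,
$$Vf=cf\iff c\,T'_if=VT_if\ \text{ for all }i. \tag{6.1}$$

Put $g_i=x_i^3+\theta x_i|x|^2$. For distinct indices $i,j,l$, direct computation gives
$$\begin{aligned}
T_ix_i&=2\mu, & T_jx_i&=0,\\
T_i(x_ix_j)&=2(\mu-\theta)x_j, & T_l(x_ix_j)&=0,\\
T_i(x_ix_j^2)&=2(\mu-\theta)x_j^2, &&\\
T_i(x_i^2x_j^2)&=2\big(1+(n-2)\theta\big)x_ix_j^2,\qquad & T_l(x_i^2x_j^2)&=-2\theta x_l(x_i^2+x_j^2),\\
T_ig_i&=2(\mu+1)(x_i^2+\theta|x|^2), & T_jg_i&=0,\\
T_i(x_ig_i)&=\big(4+2(n-1)\theta\big)g_i, & T_j(x_ig_i)&=-2\theta g_j .
\end{aligned}$$
The same formulas hold for $T'$, with $\mu'$ in place of $\mu$. Set
$$\alpha=\frac{\mu}{\mu'},\qquad \beta=\alpha\,\frac{\mu-\theta}{\mu'-\theta},\qquad \gamma=\alpha\,\frac{\mu+1}{\mu'+1}.$$
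We apply (6.1) degree by degree.

* **Degree 1.** $Vx_i=\alpha x_i$.
* **Degree 2.** $V(x_ix_j)=\beta x_ix_j$. Also $Vx_i^2=\alpha x_i^2$, because $T'_sx_i^2=T_sx_i^2$ is linear for every $s$.
* **Degree 3.** $Vg_i=\gamma g_i$ and $V(x_ix_j^2)=\beta x_ix_j^2$. For the latter, note that if $s\ne i$, then $T'_s(x_ix_j^2)=T_s(x_ix_j^2)$ is quadratic and odd in both $x_i$ and $x_s$. It is therefore a multiple of $x_ix_s$.
* **Degree 4.** $V(x_ig_i)=\gamma x_ig_i$ and $V(x_i^2x_j^2)=\beta x_i^2x_j^2$.

Let $q=x_2^2+\dots+x_n^2$. Since $(1+\theta)x_1^3=g_1-\theta x_1q$, it follows that
$$Vx_1^3=\gamma x_1^3+\frac{\theta(\gamma-\beta)}{1+\theta}\,x_1q,\qquad Vx_1^4=x_1\,Vx_1^3 .$$
For $p=x_1^4-2x_1^3+x_1^2$, on the hyperplane $x_1=1$ we therefore have
$$Vp=\alpha-\gamma-\frac{\theta(\gamma-\beta)}{1+\theta}\,q .$$
Finally,
$$\alpha-\gamma=\frac{\alpha h}{\mu'+1},\qquad \frac{\gamma-\beta}{1+\theta}=\frac{\alpha h}{(\mu'+1)(\mu'-\theta)}.$$
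This proves (1.2). Since $\mu>0$ and $\mu'-\theta>0$, the right side of (1.2) changes sign whenever $h\ne0$, although $p\ge0$. For $h=0$, $V$ is the identity. ∎

## 7. Proof of Theorem D

Let $F^{(s)}$ be the type $A_{n-1}$ Bessel function with multiplicity $s>0$, so that $F^{(\theta)}=F_n$. Let $\mathbf e=(1,0,\dots,0)$, and let $q^s_l$ be the homogeneous part of degree $l$ of $\Delta(1-z)^{-s}$. We use the known formula
$$F^{(s)}(\mathbf e,z)=\sum_{l\ge0}\frac{q^s_l(z)}{(ns)_l}=\mathbb E\,e^{\langle U,z\rangle},\qquad U\sim\operatorname{Dirichlet}(s,\dots,s). \tag{7.1}$$

To verify it, use Jack polynomials of index $1/s$. Only one-row partitions contribute to (2.3) at $\mathbf e$, so $F^{(s)}(\mathbf e,z)=\sum_l\Omega_{(l)}(z)/l!$. For this index, only one-row partitions contribute to (2.1) as well. Hence $q^s_l=q_l^s(\mathbf 1)\,\Omega_{(l)}=(ns)_l\,\Omega_{(l)}/l!$. The second equality in (7.1) is the formula for Dirichlet moments.

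Suppose $V_{\theta',\theta}$ is positive. By [RV1, Lemma 2.6], the Dunkl kernels then satisfy a Sonine formula with compactly supported probability measures. Averaging over $S_n$, we obtain such a measure $m$ with
$$F^{(\theta')}(\mathbf e,z)=\int F^{(\theta)}(\xi,z)\,dm(\xi)\qquad(z\in\mathbb C^n). \tag{7.2}$$

Take $z=-t\mathbf e$ and let $t\to+\infty$. By (7.1), the left side stays at most $1$. On the other hand, $F^{(\theta)}(\xi,-t\mathbf e)=\mathbb E\,e^{-t\langle U,\xi\rangle}$ tends to $\infty$ whenever some $\xi_i<0$. By Fatou's lemma, $m$ is concentrated on $[0,\infty)^n$.

Now expand both sides of (7.2) in Jack polynomials of index $1/\theta$. Use (7.1) and (2.1) on the left, and (2.3) on the right. Comparing coefficients gives
$$\frac{(\theta')_\lambda}{(n\theta')_{|\lambda|}}=\int\Omega_\lambda(\xi)\,dm(\xi)\ge0\qquad\text{for all }\lambda .$$
By (2.2), $\theta'\in\mathcal W_n$. ∎
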